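# Sharp recurrence criteria for Rademacher walks: the critical exponent is 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the random walk with steps $\pm n^\alpha$, $\alpha>0$, is recurrent if and only if $\alpha\le 1/4$. This settles the range $0<\alpha\le1/2$, left open by Bhattacharya, Crane and Johnston. It is a special case of a necessary and sufficient criterion for all unbounded concave step sequences. We also give an exact test for the rate of escape, and an exact recurrence criterion for non-decreasing integer sequences that use every large integer. Finally, we construct recurrent walks whose steps are non-decreasing integers growing arbitrarily fast.

## 1. Introduction

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform signs and let $a_1,a_2,\dots$ be deterministic positive numbers. Put
$$S_n=a_1\varepsilon_1+\dots+a_n\varepsilon_n,\qquad d_n=a_{n+1}-a_n .$$
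The walk is *transient* if $|S_n|\to\infty$ a.s. It is *topologically recurrent* if a.s. it visits every non-empty open interval infinitely often (i.o.).

### Previous results

Bhattacharya and Volkov [1] proved that for $a_n=c\log n$ the walk visits every neighbourhood of $0$ i.o. They gave a sufficient condition for recurrence of integer walks, which covers $a_n=\lfloor(\log_\gamma n)^\beta\rfloor$ with $0<\beta\le1$. They proved transience for distinct integer steps and for $a_n=\lfloor n^\alpha\rfloor$, $\alpha>0$.

The strongest later results that I know of are due to Bhattacharya, Crane and Johnston [2].

* The walk is transient if $a_n=n^{\alpha+o(1)}$ with $\alpha>1/2$, while some sequence $a_n\asymp n^{1/2}$ gives a non-transient walk. They leave open the case $a_n=n^\alpha$ for every $0<\alpha\le 1/2$. Volkov [3] recently gave a short proof of transience for $a_n=n^\alpha$, again for $\alpha>1/2$.
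* The walk is transient for $a_n=\lfloor(\log n)^\beta\rfloor$ with $\beta>1$.
* Recurrent walks can have arbitrarily fast-growing steps, if the steps are either non-monotone integers or increasing reals. For non-decreasing integers, the fastest recurrent example known to them is $\lfloor c\log n\rfloor$. They raise the possibility that a growth condition forces transience in this class.

### New results

**Theorem 1.** *Suppose that $(a_n)$ is unbounded and $(d_n)$ is eventually non-increasing. If*
$$\sum_n\frac{|a_{n+1}-a_n|^{1/3}}{a_n\sqrt n}\tag{1}$$
*diverges, the walk is topologically recurrent. If it converges, the walk is transient.*

Together with the known case $\alpha>1$, this shows that **the walk with $a_n=n^\alpha$ is topologically recurrent for $0<\alpha\le1/4$ and transient for $\alpha>1/4$.** For $\alpha\le 1/4$, taking integer parts therefore changes the answer. At the critical exponent, $a_n=n^{1/4}\log^\beta(n+1)$ gives a recurrent walk exactly when $\beta\le3/2$.

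**Theorem 2.** *Suppose that $d_n\asymp a_n/n$ for large $n$. Let $\rho_n>0$ be eventually non-increasing and let $x\in\mathbb R$. Then*
$$\mathbb P\big(|S_n-x|\le\rho_na_n\ \text{i.o.}\big)=\begin{cases}0&\text{if }\sum_n\rho_n^{2/3}n^{-5/6}<\infty,\\ 1&\text{otherwise.}\end{cases}$$

For example, when $a_n=n$, the quantity $\liminf |S_n|\,n^{-3/4}(\log n)^\beta$ is a.s. $0$ for $\beta\le3/2$ and a.s. $\infty$ for $\beta>3/2$.

**Theorem 3.** *If $(a_n)$ is non-decreasing and $a_n=n^{\alpha+o(1)}$ with $\alpha>1/4$, the walk is transient.*

The exponent is optimal by Theorem 1. Monotonicity cannot be dropped, by the example in [2].

Now let $(a_n)$ be an unbounded non-decreasing sequence of positive integers, with distinct values $b_1<b_2<\cdots$. Put
$$I_k=\{n:a_n=b_k\},\qquad L_k=|I_k|,\qquad V_k=\sum_{j\le k}j^2L_j,\qquad p_k=\sqrt{L_k/V_k}.$$
No regularity is assumed of the multiplicities $L_k$.

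**Theorem 4.** *(a) If $\sum_k p_k<\infty$, the walk is transient.*

*(b) Suppose that $(a_n)$ takes every sufficiently large integer value. For $z\in\mathbb Z$, let $\mathcal K_z$ be the set of $k$ such that $a_1+\dots+a_n\equiv z\pmod 2$ for some $n\in I_k$. Then $\mathbb P(S_n=z\text{ i.o.})$ equals $1$ if $\sum_{k\in\mathcal K_z}p_k=\infty$, and $0$ otherwise. In particular, the walk is transient if and only if $\sum_kp_k<\infty$.*

This contains the recurrence theorem [1, Theorem 5], whose hypotheses force $p_k\ge c/k$ and $L_k\to\infty$. It also locates the transition between the logarithmic examples of [1] and [2].

**Corollary 5.** *Let $(a_n)$ be a non-decreasing sequence of positive integers.*

*(a) Suppose that for some $c,\eta>0$ and all large $n$ there are at least $c\log n\,(\log\log n)^{2+\eta}$ distinct values among $a_1,\dots,a_n$. Then the walk is transient.*

*(b) Suppose that $a_n=\lfloor\log n\,(\log\log n)^\gamma\rfloor$ for large $n$. If $0\le\gamma\le2$, the walk a.s. visits every integer i.o. If $\gamma>2$, it is transient.*

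Part (a) counts distinct values. No lower bound on the sizes of the steps can replace this count, which answers the question from [2] for such bounds.

**Theorem 6.** *For every $f:\mathbb N\to\mathbb R$ there is a non-decreasing sequence of positive integers $a_n\ge f(n)$ whose walk a.s. visits every integer i.o.*

The exponent $1/4$ has the following informal explanation. For $a_n=n^\alpha$, the expected number of visits to $[-1,1]$ during $[N,2N]$ is of order $N^{1/2-\alpha}$. These visits come in clusters. Over $m$ steps the walk differs from a constant-step walk by about $N^{\alpha-1}m^{3/2}$. So a cluster lasts for $m\approx N^{2(1-\alpha)/3}$ steps and contains about $\sqrt m$ visits. The expected number of clusters is then $N^{(1-4\alpha)/6}$.

**Notation.** The letters $c,C$ denote positive constants that may change from line to line. We write $\mathcal F_n=\sigma(\varepsilon_1,\dots,\varepsilon_n)$. Sums over $N$ or $M$ run over sufficiently large powers of $2$.

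## 2. Three lemmas

For $r\ge0$ let $Q_r(Y)=\sup_x\mathbb P(|Y-x|\le r)$. Adding an independent variable to $Y$ does not increase $Q_r$, and $Q_{jr}\le jQ_r$ for $j\in\mathbb N$.

In this section $Y=\sum_i w_i\varepsilon_i$ is a finite sum with weights $0<w_i\le A$. Its variance is $\sigma^2=\sum_i w_i^2$ and its characteristic function is $\phi(t)=\prod_i\cos(w_it)$. We use two classical inequalities, both with absolute constants.

* **Erdős–Littlewood–Offord** [4]. If at least $m\ge1$ weights are at least $b>0$, then $Q_b(Y)\le C/\sqrt m$.
* **Esseen** [5]. For $r>0$, we have $Q_r(Y)\le Cr\int_{|t|\le1/r}|\phi(t)|\,dt$.

Since $0<\cos v\le e^{-v^2/2}$ for $|v|\le1$,
$$\int_{|t|\le1/A}|\phi(t)|\,dt\le\sqrt{2\pi}/\sigma.\tag{2}$$
Since also $\log\cos v=-v^2/2+O(v^4)$, dominated convergence gives
$$\phi(v/\sigma)\mathbf 1_{\{|v|\le\sigma/A\}}\longrightarrow e^{-v^2/2}\quad\text{in }L^1(\mathbb R)\quad\text{whenever }A/\sigma\to0.\tag{3}$$

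The first lemma is in the spirit of the Sárközy–Szemerédi theorem [6].

**Lemma 7.** *Let $r\ge0$. Suppose that the weights include values $\lambda_1<\dots<\lambda_s$ with $\lambda_1>r$ and $\lambda_{j+1}-\lambda_j>r$. If at least $m\ge1$ weights are at least $\lambda_s$, then $Q_r(Y)\le C/(s\sqrt m)$.*

*Proof.* Let $J=[x-r,x+r]$ and $J_j=(J+2\lambda_j)\cup(J-2\lambda_j)$. Flipping the sign attached to one fixed weight equal to $\lambda_j$ preserves the measure and maps $\{Y\in J\}$ into $\{Y\in J_j\}$. The sets $J_1,\dots,J_s$ are disjoint and lie within distance $3\lambda_s$ of $x$. Hence $s\,\mathbb P(Y\in J)\le3Q_{\lambda_s}(Y)\le C/\sqrt m$. ∎

We record a consequence. Let $N$ be even, $n_0<N/2$ and $r>0$. Suppose that $d_n\le r$ for $n_0\le n<N/2$, that $a_n\ge a_{N/2}$ for $N/2<n\le N$, and that $a_{N/2}-a_{n_0}\ge3r$. Then
$$Q_r(S_N)\le\frac{Cr}{(a_{N/2}-a_{n_0})\sqrt N}.\tag{4}$$
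Indeed, for each $1\le j\le(a_{N/2}-a_{n_0})/(3r)$ we can choose a weight $\lambda_j$ in $[a_{n_0}+(3j-1)r,\ a_{n_0}+3jr]$. Now apply Lemma 7 with $m=N/2$.

Blocks of equal steps were used to prove transience in [1]. The next lemma allows nearly equal steps.

**Lemma 8.** *Let $r\ge0$, and let $I$ be an interval of indices with last element $\ell$. If $\sqrt{|I|}\,(\max_Ia-\min_Ia)\le r$, then for every $x$,*
$$\mathbb P(|S_n-x|\le r\text{ for some }n\in I)\le30\sqrt{|I|}\;Q_r(S_\ell).$$

*Proof.* Condition on $n$ being the first such index, and on $\mathcal F_n$. Write $S_\ell-S_n=a_\ell T+R$, where $T=\sum_{n<i\le\ell}\varepsilon_i$. Then $\mathbb ET^2\le|I|$ and $\mathbb ER^2\le r^2$. By Chebyshev's inequality, with probability at least $1/2$ both $|T|\le2\sqrt{|I|}$ and $|R|\le2r$.

In that case $S_\ell$ is within $3r$ of a point $x+ja_\ell$ with $j\in\mathbb Z$ and $|j|\le2\sqrt{|I|}$. There are at most $5\sqrt{|I|}$ such points. So half the probability in question is at most $15\sqrt{|I|}\,Q_r(S_\ell)$. ∎

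The third lemma controls $\phi$ away from the origin. The use of Hölder's inequality in its proof is a standard device for concentration functions.

**Lemma 9.** *Let $K\ge1$, $\delta>0$ and $s\ge2$. Suppose that the weights include $\lambda_1<\dots<\lambda_s$ with $\delta\le\lambda_{j+1}-\lambda_j\le K\delta$. The following hold with constants depending only on $K$.*

*(a) For $|t|\le2/(K\delta)$, we have $|\phi(t)|\le\exp(-c\min\{s,\ s^3\delta^2t^2\})$.*

*(b) If at least $m\ge1$ weights are at least $A/K$, then*
$$\int_{1/A\le|t|\le2/(K\delta)}|\phi(t)|\,dt\le\frac{C}{\delta s^{3/2}\sqrt m}.$$

*Proof.* We use $|\cos v|\le e^{-(\sin^2v)/2}$, and we may assume $t>0$.

(a) Let $h=\min\{\lfloor s/2\rfloor,\lfloor2/(K\delta t)\rfloor\}\ge1$. For $j\le s-h$ we have $t(\lambda_{j+h}-\lambda_j)\in[h\delta t,2]$. Therefore
$$\sin^2(t\lambda_j)+\sin^2(t\lambda_{j+h})\ge\tfrac12\sin^2\big(t(\lambda_{j+h}-\lambda_j)\big)\ge c(h\delta t)^2 .$$
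There are at least $s/2$ such $j$, and $h\delta t\ge\min\{s\delta t/3,\,1/K\}$. Summing gives $\sum_j\sin^2(t\lambda_j)\ge c\min\{s,s^3\delta^2t^2\}$, which proves (a).

(b) Let $J_q=[q/A,(q+1)/A]$, and label the weights so that $w_1,\dots,w_m\ge A/K$. By Hölder's inequality,
$$\int_{J_q}|\phi|^{1/2}\le\prod_{i=1}^m\Big(\int_{J_q}e^{-m\sin^2(w_it)/4}\,dt\Big)^{1/m}\le\frac C{A\sqrt m}.$$
The last step follows by substituting $v=w_it$, since $w_iJ_q$ has length at most $1$. Bound the other factor $|\phi|^{1/2}$ using (a). The integral in (b) is then at most
$$\frac C{A\sqrt m}\sum_{1\le q\le2A/\delta}\big(e^{-cs}+e^{-cs^3\delta^2q^2/A^2}\big)\le\frac C{A\sqrt m}\cdot\frac A{\delta s^{3/2}}.\qquad∎$$

## 3. Hitting an interval between times $N$ and $2N$

Let $H_N(x,r)$ be the event that $|S_n-x|\le r$ for some $n\in(N,2N]$.

**Proposition 10.** *Suppose that $(a_n)$ is non-decreasing on $[N,2N]$, and put $\Delta=a_{2N}-a_N$. For $r>0$,*
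$$\mathbb P(H_N(x,r))\le C\big(N^{1/2}+N^{2/3}(\Delta/r)^{1/3}\big)\,Q_r(S_N).$$

*Proof.* Let $h=1+\lfloor N^{1/3}(\Delta/r)^{2/3}\rfloor$. We partition $(N,2N]$ into at most $3h$ intervals that satisfy the hypothesis of Lemma 8.

If $h\ge N$, use singletons. Otherwise, take one partition into at most $h$ intervals of length at most $2N/h$. By monotonicity there is another, into at most $2h$ intervals, on each of which $a_n$ varies by at most $\Delta/(2h)$. Their common refinement works, because $\sqrt{2N/h}\cdot\Delta/(2h)\le r$.

By Cauchy–Schwarz, the intervals satisfy $\sum_I\sqrt{|I|}\le\sqrt{3hN}$. Now apply Lemma 8 to each, using $Q_r(S_\ell)\le Q_r(S_N)$ for $\ell\ge N$. ∎

**Proposition 11.** *Fix $K\ge1$ and an infinite set $\mathcal N$ of powers of $2$. Suppose that for each large $N\in\mathcal N$ there are positive numbers $A=A_N$, $\delta=\delta_N$ and $r=r_N$ such that:*

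1. *$a_n\le A$ for all $n\le2N$;*
2. *$a_n\ge A/K$ and $\delta\le d_n\le K\delta$ for $N\le n\le2N$;*
3. *$2K\delta\le r\le A$;*
4. *$A/(\delta N^{3/2})\to0$ as $N\to\infty$ in $\mathcal N$.*

*Put $u_N=r^{2/3}\delta^{1/3}N^{1/2}/A$. If $\sum_{N\in\mathcal N}u_N=\infty$, then for every $x$, a.s. $H_N(x,r_N)$ occurs for infinitely many $N\in\mathcal N$.*

*Proof.* Constants may depend on $K$. Put $\mu=r\sqrt N/A$.

**Step 1: the expected number of returns.** Let $N\le n<n+m\le2N$. Since $r\le A$, the Erdős–Littlewood–Offord inequality gives $Q_r(S_{n+m}-S_n)\le C/\sqrt m$. Esseen's inequality, (2), and Lemma 9(b) with $s=m$ give
$$Q_r(S_{n+m}-S_n)\le C\Big(\frac r{A\sqrt m}+\frac r{\delta m^2}\Big)\qquad(m\ge2).$$
Use the first bound for $m\le(r/\delta)^{2/3}$ and the second for larger $m$. Since $r/\delta\ge1$, we obtain
$$1+\sum_{m=1}^{2N-n}Q_r(S_{n+m}-S_n)\le C\big(\mu+(r/\delta)^{1/3}\big).\tag{5}$$

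**Step 2: a local lower bound.** Fix $B\ge1$. We claim that for all large $N\in\mathcal N$,
$$\mathbb P(|S_n-S_N-y|\le r)\ge\frac{c_B\,r}{A\sqrt N}\qquad\text{if }\ \tfrac32N<n\le2N,\quad |y|\le BA\sqrt N.\tag{6}$$

Let $\psi(v)=(1-v^2)(\sin v/v)^4$. This function is integrable and $\psi\le\mathbf 1_{[-1,1]}$. Its Fourier transform $\hat\psi(t)=\int\psi(v)e^{-itv}dv$ is continuous and supported in $[-4,4]$. Moreover
$$\hat\psi(0)=\int_{\mathbb R}\frac{\sin^4v}{v^4}\,dv-\int_{\mathbb R}\frac{\sin^4v}{v^2}\,dv=\frac{2\pi}3-\frac\pi2>0.$$
Let $\phi$ and $\sigma^2\asymp A^2N$ be the characteristic function and variance of $Y=S_n-S_N$. The probability in (6) is at least
$$\mathbb E\,\psi\Big(\frac{Y-y}r\Big)=\frac r{2\pi}\int_{|t|\le4/r}\hat\psi(rt)\,e^{-ity}\phi(t)\,dt .$$
We have $r/\sigma\le A/\sigma\to0$. By (3), the part of the integral over $|t|\le1/A$ equals
$$\sigma^{-1}\big(\sqrt{2\pi}\,\hat\psi(0)\,e^{-y^2/(2\sigma^2)}+o(1)\big),$$
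uniformly in $n$ and $y$. Since $4/r\le2/(K\delta)$, Lemma 9(b) with $s=m=n-N$ bounds the remaining part by $C/(\delta N^2)$. This is $o(1/\sigma)$ by hypothesis 4, and (6) follows.

**Step 3: the second moment.** For $|y|\le BA\sqrt N$, let $Z$ count the $n\in(3N/2,2N]$ with $|S_n-S_N-y|\le r$. By (6), $\mathbb EZ\ge c_B\mu$. By independence of increments and (5),
$$\mathbb EZ^2\le C\big(\mu+(r/\delta)^{1/3}\big)\,\mathbb EZ.$$
Put $\bar u_N=\min\{1,u_N\}$. Since $u_N=\mu\,(\delta/r)^{1/3}$, we get $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\ge c_B\bar u_N$. Taking $y=x-S_N$ gives
$$\mathbb P(H_N(x,r_N)\mid\mathcal F_N)\ge c_B\,\bar u_N\mathbf 1_{G_N},\qquad G_N=\{|S_N-x|\le BA\sqrt N\}.\tag{7}$$

**Step 4: summing over scales.** By hypothesis 1 and Chebyshev's inequality, $\mathbb P(G_N^c)\le2/B^2$ for large $N$. In this step sums run over $\mathcal N$, so $\sum\bar u_N=\infty$. On the event $\{\sum\bar u_N\mathbf 1_{G_N}<\infty\}$,
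$$\frac{\sum_{N\le J}\bar u_N\mathbf 1_{G_N^c}}{\sum_{N\le J}\bar u_N}\longrightarrow1\qquad(J\to\infty).$$
By Fatou's lemma, this event has probability at most $2/B^2$.

Since $H_N(x,r_N)\in\mathcal F_{2N}$, Lévy's conditional Borel–Cantelli lemma and (7) show that $H_N(x,r_N)$ occurs i.o. with probability at least $1-2/B^2$. Let $B\to\infty$. ∎

## 4. Real step sizes

### Proof of Theorem 1

Since $(a_n)$ is unbounded, there is $n_0$ beyond which $d_n$ is positive and non-increasing. Then $a_n\ge(n-n_0)d_n$ for $n\ge n_0$. Hence $a_{2n}\le a_n+nd_n\le3a_n$ for large $n$. For large powers $N$ of $2$, put
$$\omega_N=N^{1/2}d_N^{1/3}/a_N .$$
By Cauchy condensation, (1) converges if and only if $\sum_N\omega_N<\infty$.

We have
$$a_N^{-2}-a_{2N}^{-2}\le2Nd_N/a_N^3=2\omega_N^3N^{-1/2}.$$
Summing this over $N,2N,4N,\dots$ and using $a_n\to\infty$ shows that
$$\text{if }(\omega_N)\text{ is bounded, then }a_N\ge cN^{1/4}.\tag{8}$$

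*Suppose that (1) converges.* Fix $r\ge\sup_nd_n$. By (4), $Q_r(S_N)\le C_r/(a_N\sqrt N)$ for large $N$. Proposition 10, with $\Delta\le Nd_N$, gives
$$\mathbb P(H_N(0,r))\le C_r\,(a_N^{-1}+\omega_N).$$
This is summable by (8). Since $r$ can be arbitrarily large, the Borel–Cantelli lemma gives transience.

*Suppose that (1) diverges.* Then $d_n\to0$, since otherwise $a_n\ge cn$ and (1) would converge. Let $\mathcal N$ consist of the large powers $N$ of $2$ for which
$$d_{2N}\ge d_N/64\qquad\text{and}\qquad N^{3/2}d_N\ge a_N^2 .$$
We claim that $\sum_{N\in\mathcal N}\omega_N=\infty$.

We always have $\omega_{2N}\le2\omega_N$. If the first condition fails, then $\omega_{2N}\le\omega_N/2$. If the second fails, then $\omega_N\le a_N^{-1/3}$. Thus, for all large $N$,
$$\omega_{2N}\le\tfrac12\omega_N+2\omega_N\mathbf 1_{\{N\in\mathcal N\}}+2a_N^{-1/3}.\tag{9}$$
Suppose the claim is false. Then (9) shows that $(\omega_N)$ is bounded, so $\sum_Na_N^{-1/3}<\infty$ by (8). Summing (9) now gives $\sum_N\omega_N<\infty$, a contradiction.

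Fix $x\in\mathbb R$ and $r>0$. Apply Proposition 11 with $K=64$, $A=a_{2N}$, $\delta=d_{2N}$ and $r_N=r$. Hypotheses 1–3 hold for large $N\in\mathcal N$. Hypothesis 4 holds because $A/(\delta N^{3/2})\le192/a_N$. Finally, $u_N\ge c_r\omega_N$. So a.s. $|S_n-x|\le r$ i.o. Taking all rational $x$ and $r$ completes the proof. ∎

### Proof of Theorem 2

The hypothesis implies that $(a_n)$ is eventually increasing and unbounded, with $a_{2n}\asymp a_n$ and $a_{2n}-a_n\asymp a_n$. By condensation, the series converges if and only if $\sum_N\rho_N^{2/3}N^{1/6}<\infty$.

*Suppose that the series converges.* Replacing $\rho_n$ by $\max\{\rho_n,n^{-1/2}\}$ preserves convergence, so assume $\rho_n\ge n^{-1/2}$. Convergence also forces $\rho_n\to0$.

Let $r=\rho_Na_{2N}$, so that $r\ge\rho_na_n$ on $(N,2N]$. For large $N$, (4) applies with $n_0=N/4$ and gives $Q_r(S_N)\le C\rho_N/\sqrt N$. Since $\Delta/r\le1/\rho_N$, Proposition 10 yields
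$$\mathbb P(H_N(x,r))\le C\big(\rho_N+\rho_N^{2/3}N^{1/6}\big)\le C\rho_N^{2/3}N^{1/6}.$$
The Borel–Cantelli lemma finishes this case.

*Suppose that the series diverges.* Replacing $\rho_n$ by $\min\{\rho_n,1\}$ preserves divergence, so assume $\rho_n\le1$. Let $\mathcal N$ consist of the large powers of $2$ with $\rho_{2N}\ge N^{-1/2}$. The other powers of $2$ contribute a finite amount to the divergent series $\sum_N\rho_{2N}^{2/3}N^{1/6}$. Take
$$A=a_{2N},\qquad\delta=\min_{N\le n\le2N}d_n\asymp A/N,\qquad r=\rho_{2N}a_N .$$
The hypotheses of Proposition 11 hold for a suitable $K$, and $u_N\asymp\rho_{2N}^{2/3}N^{1/6}$. Since $r\le\rho_na_n$ on $(N,2N]$, the conclusion follows. ∎

### Proof of Theorem 3

We use the following consequence of [2, Theorem 7]: if $a_n=n^{\alpha+o(1)}$ with $\alpha>0$, then
$$Q_1(S_n)\le n^{-1/2-\alpha+o(1)}.\tag{10}$$
For fixed $r$, Proposition 10 and (10) give $\mathbb P(H_N(0,r))\le N^{(1-4\alpha)/6+o(1)}$. This is summable over powers of $2$ when $\alpha>1/4$, so the walk is transient.

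For completeness we prove (10), using the idea from [2] of combining scales. Fix a small $\eta>0$ and put $\theta_j=3\alpha\eta+(j-1)(\eta+\eta^2)$. Let $t$ be the largest integer with $\theta_{t+1}<\alpha$.

For $1\le j\le t$, let $\Gamma_j$ consist of $\lceil n^{2\eta}\rceil$ consecutive indices starting at $\lceil n^{\theta_j/\alpha}\rceil$. The weights in $\Gamma_j$ are $n^{\theta_j+o(1)}$. Let $\Gamma_{t+1}=(n/2,n]$. These sets are disjoint for large $n$. Let $Y_j$ be the part of $S_n$ indexed by $\Gamma_j$, and let $Y_0$ be the rest.

By Hoeffding's inequality, outside an event whose probability decays faster than any power of $n$, we have $|Y_j|\le n^{\theta_{j+1}-\eta^2/2}$ for all $1\le j\le t$. In that case, for large $n$, the inequality $|S_n-x|\le1$ implies
$$|Y_0+Y_j+Y_{j+1}+\dots+Y_{t+1}-x|\le\min_{i\in\Gamma_j}a_i\qquad(1\le j\le t+1).$$
Expose $Y_0,Y_{t+1},Y_t,\dots,Y_1$ in this order. By the Erdős–Littlewood–Offord inequality, these $t+1$ conditions all hold with probability at most $C^{t+1}n^{-1/2-t\eta}$. Since $t\eta\to\alpha$ as $\eta\to0$, (10) follows. ∎

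## 5. Integer step sizes

Write $n_k=L_1+\dots+L_k$ and $v_k=k^2L_k$. Note that $k^3/3\le V_k\le k^2n_k$.

### Proof of Theorem 4: finitely many visits

Let $q_k=Q_0(S_{n_k})$. By Lemma 8 with $r=0$,
$$\mathbb P(S_n=z\text{ for some }n\in I_k)\le30\sqrt{L_k}\,q_k.\tag{11}$$
Lemma 7, with $r=0$ and $\lambda_j=b_j$, gives
$$q_k^2\,s^2(L_s+\dots+L_k)\le C\qquad(1\le s\le k).\tag{12}$$
Dividing by $s$ and summing over $s$ gives $q_k^2V_k\le C\log(2k)$.

Let $M$ be a power of $2$ and let $M<k\le2M$. If $V_k\ge2V_M$, then
$$V_k\le2(V_k-V_M)\le8M^2(L_{M+1}+\dots+L_k).$$
In this case (12) with $s=M$ gives $\sqrt{L_k}\,q_k\le Cp_k$.

The remaining $k$ form an initial segment $E_M$ of $(M,2M]$, and $M^2\sum_{k\in E_M}L_k\le V_M$. By Cauchy–Schwarz and $q_k\le q_M$,
$$\sum_{k\in E_M}\sqrt{L_k}\,q_k\le q_M\sqrt{V_M/M}\le C\sqrt{\log(2M)/M}.$$
This is summable over $M$.

So the probability in (11) is at most $Cp_k+e_k$, where $\sum_k e_k<\infty$. It is zero for $k\notin\mathcal K_z$, because $S_n\equiv a_1+\dots+a_n\pmod2$. The Borel–Cantelli lemma proves (a) and the convergent case of (b).

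### Proof of Theorem 4: infinitely many visits

Assume the hypothesis of (b) and that $\sum_{k\in\mathcal K_z}p_k=\infty$. Take any $k_0$ so large that $b_{k+1}=b_k+1$ and $k\le b_k\le2k$ for all $k\ge k_0$. Condition on any values of the first $n_{k_0}$ signs, and write $\mathbb P'$ and $\mathbb E'$ for the conditional probability and expectation.

We show that $\mathbb P'(S_n=z\text{ i.o.})\ge c$ for an absolute constant $c>0$. Letting $k_0\to\infty$, Lévy's zero–one law then gives the theorem. All constants below are absolute, although the meaning of "large $k$" may depend on the sequence, on $z$ and on the conditioning.

Let $\mathcal K$ be the set of large $k\in\mathcal K_z$ with $L_k\ge12$. When $L_k<12$ we have $p_k\le6k^{-3/2}$, so $\sum_{k\in\mathcal K}p_k=\infty$. For $k\in\mathcal K$ put
$$T_k=\{n:\ n_{k-1}+L_k/3\le n\le n_k-L_k/3,\quad a_1+\dots+a_n\equiv z\ (\mathrm{mod}\ 2)\}.$$
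Within a block the parity is constant or alternates, so $|T_k|\asymp L_k$.

**One-point estimate.** We claim that
$$\mathbb P'(S_n=z)\asymp V_k^{-1/2}\qquad(k\in\mathcal K,\ n\in T_k).\tag{13}$$
Let $Y=S_n-S_{n_{k_0}}$, with characteristic function $\phi$ and variance $\sigma^2\asymp V_k$. Let $y=z-S_{n_{k_0}}$, which is fixed. Since $Y-y$ is always even,
$$\mathbb P'(S_n=z)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-ity}\phi(t)\,dt .$$
Take $A=b_k$, so that $A/\sigma\to0$ as $k\to\infty$. By (3), the integral over $|t|\le1/A$ is $(\sqrt{2\pi}+o(1))/\sigma$.

On the rest of the range, Lemma 9(a) with $s=k-k_0$ and $K=\delta=1$ gives $|\phi|^{1/2}\le e^{-ck}$. Also, some integer $b$ occurs $m\ge\sigma^2/(4k^3)$ times among the weights of $Y$. Hence
$$\int_{-\pi/2}^{\pi/2}|\phi|^{1/2}\le\int_{-\pi/2}^{\pi/2}e^{-m\sin^2(bt)/4}\,dt\le\frac C{\sqrt m}\le\frac{Ck^{3/2}}\sigma .$$
So the rest of the range contributes $O(e^{-ck}k^{3/2}/\sigma)=o(1/\sigma)$. This proves (13).

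**Two-point estimate.** Let $k<l$ be in $\mathcal K$, and let $n\in T_k$ and $n'\in T_l$. Put $W_{k,l}=v_k+\dots+v_l$.

The increment $S_{n'}-S_n$ has variance at least $W_{k,l}/3$. Its weights include $l-k+1$ consecutive integers, and the largest weight $b_l$ occurs at least $L_l/3$ times. The modulus of its characteristic function has period $\pi$. Fourier inversion, (2), and Lemma 9(b) with $A=b_l$ and $K=\delta=1$ therefore give
$$\mathbb P(S_{n'}=S_n)\le C\Big(W_{k,l}^{-1/2}+(l-k)^{-3/2}L_l^{-1/2}\Big).\tag{14}$$

**Second moment.** Let $Z_k=L_k^{-1/2}\,\#\{n\in T_k:S_n=z\}$. By (13), $\mathbb E'Z_k\asymp p_k$. A simple random walk makes $O(\sqrt L)$ returns on average in $L$ steps, so $\mathbb E'Z_k^2\le Cp_k$. By (13) and (14),
$$\mathbb E'Z_kZ_l\le Cp_k\sqrt{L_l/W_{k,l}}+Cp_k(l-k)^{-3/2}\qquad(k<l).\tag{15}$$

If $V_l\ge2V_k$, then $W_{k,l}\ge V_l/2$, and the first term in (15) is at most $Cp_kp_l$.

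We claim that the first terms have a bounded sum over all pairs $k<l$ with $V_l<2V_k$. By the arithmetic–geometric mean inequality,
$$p_k\sqrt{\frac{L_l}{W_{k,l}}}=\frac{\sqrt{v_kv_l}}{kl\sqrt{V_kW_{k,l}}}\le\frac{v_l}{2k^2\sqrt{V_kW_{k,l}}}+\frac{v_k}{2l^2\sqrt{V_kW_{k,l}}}.$$
For positive numbers $x_i$ we have $\sum_ix_i/\sqrt{x_1+\dots+x_i}\le2\sqrt{\sum_ix_i}$. We apply this twice, summing only over the pairs under consideration.

* For fixed $k$, we get $\sum_lv_l/\sqrt{W_{k,l}}\le2\sqrt{2V_k}$.
* For fixed $l$, we get $\sum_kv_k/\sqrt{W_{k,l}}\le2\sqrt{V_l}$, and each of these $k$ has $V_k>V_l/2$.

The total is therefore at most $2\sqrt2\sum_kk^{-2}$, as claimed.

Let $U_J=\sum_{k\in\mathcal K,\,k\le J}Z_k$ and $P_J=\sum_{k\in\mathcal K,\,k\le J}p_k$, so that $P_J\to\infty$. We have shown that
$$\mathbb E'U_J\ge cP_J,\qquad\mathbb E'U_J^2\le C(P_J^2+P_J+1).$$
By the Paley–Zygmund inequality, $\mathbb P'(U_J\ge\frac12\mathbb E'U_J)\ge c$ for all large $J$. Hence $\mathbb P'(\sup_JU_J=\infty)\ge c$. On this event $S_n=z$ i.o. ∎

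### Proof of Corollary 5

(a) We have $p_k=k^{-1}\sqrt{v_k/V_k}$, and $v_k/V_k\le\log(V_k/V_{k-1})$ for $k\ge2$. By Cauchy–Schwarz,
$$\sum_{M<k\le2M}p_k\le\sqrt{(\log V_{2M})/M}.$$
The hypothesis at $n=n_k$ reads $k\ge c\log n_k\,(\log\log n_k)^{2+\eta}$. It implies $\log n_k\le Ck/(\log k)^{2+\eta}$. Since $V_k\le n_k^3$, the displayed sum is at most $C(\log M)^{-1-\eta/2}$. This is summable over powers of $2$, so Theorem 4(a) applies.

(b) The sequence takes every large integer value, so $b_k=k+O(1)$. The case $\gamma>2$ follows from (a).

Let $0\le\gamma\le2$, and for large $k$ define $y_k$ by $y_k(\log y_k)^\gamma=b_k$. Then
$$y_{k+1}-y_k\asymp(\log k)^{-\gamma},\qquad n_k=e^{y_{k+1}}+O(1),\qquad L_k=e^{y_{k+1}}-e^{y_k}+O(1).$$
Hence $L_k/n_k\asymp(\log k)^{-\gamma}$, and
$$p_k\ge k^{-1}\sqrt{L_k/n_k}\ge c/(k\log k).$$
Every large $k$ with $b_k$ odd lies in every $\mathcal K_z$, since $L_k\ge2$. So Theorem 4(b) applies to every $z$. ∎

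### Proof of Theorem 6

As in [2], we build the sequence in finite stages. To keep it monotone, we use an auxiliary planar walk whose first coordinate moves very rarely.

Let $h_i=\lfloor\log_2(i+1)\rfloor$ and $Y_n=\sum_{i\le n}h_i\varepsilon_i$. By [1], or by Theorem 4 with $L_k=2^k$, a.s. $Y_n=0$ i.o. We can therefore choose indices $t_1<t_2<\cdots$ such that $h_{t_j+1}=h_{t_j}+1$ and
$$\mathbb P(Y_n\ne0\text{ for all }t_j\le n<t_{j+1})\le2^{-j}.$$
Let $\chi_i=1$ if $i\in\{t_1,t_2,\dots\}$ and $\chi_i=0$ otherwise. Put $X_n=\sum_{i\le n}\chi_i\varepsilon_i$.

The process $X$ is constant on each interval $[t_j,t_{j+1})$. Its successive values form a simple random walk, so a.s. each integer occurs as its value on infinitely many of these intervals. By the Borel–Cantelli lemma, a.s. all but finitely many of the intervals contain a zero of $Y$. Thus a.s. $(X_n,Y_n)_{n\ge1}$ visits every point of $\mathbb Z\times\{0\}$.

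We now define $(a_n)$ in stages $q=1,2,\dots$. Suppose that $a_1,\dots,a_m$ were defined before stage $q$, and let $R=q+a_1+\dots+a_m$. Choose $\ell$ so that, with probability at least $1-2^{-q}$, the path $(X_n,Y_n)_{1\le n\le\ell}$ visits $(x,0)$ for every integer $|x|\le R$. Then choose a positive integer $g$ at least as large as all of $a_1,\dots,a_m$ and $f(m+1),\dots,f(m+\ell)$. Set
$$a_{m+i}=gh_i+\chi_i\qquad(1\le i\le\ell).$$

Clearly $a_n\ge f(n)$. The sequence is non-decreasing, because $\chi_i=1$ only when $h_{i+1}=h_i+1$.

The process $(S_{m+n}-S_m)_{n\le\ell}$ has the same law as $(gY_n+X_n)_{n\le\ell}$, and $|S_m|\le R-q$. So with probability at least $1-2^{-q}$, the walk visits every integer in $[-q,q]$ during stage $q$. By the Borel–Cantelli lemma, a.s. this happens for all large $q$. ∎
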